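# A short proof that almost complete intersection binomial edge ideals have Cohen–Macaulay Rees algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jayanthan, Kumar and Sarkar proved that the Rees algebra and the associated graded ring of an almost complete intersection binomial edge ideal are Cohen–Macaulay. We prove this, together with linear type, by one induction on clique covers and one application of the Buchsbaum–Rim complex. The proof uses no classification of graphs, no Gröbner bases and no prior theorem on the depth of blowup algebras. We then give short proofs of their classification and their defining equations, and construct generating $d$-sequences over every field.

## 1. Introduction

Let $k$ be any field, let $S=k[x_1,\dots,x_n,y_1,\dots,y_n]$, and put $f_{ab}=x_ay_b-x_by_a$. The binomial edge ideal of a simple graph $G$ on $[n]$ is $J_G=(f_{ab}: ab\in E(G))$ [HHHKR, O]. These quadrics are linearly independent, so $\mu(J_G)=|E(G)|$.

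A homogeneous ideal $I$ is an *almost complete intersection* if $\mu(I)=\operatorname{ht}I+1$ and $I_{\mathfrak p}$ is a complete intersection for every minimal prime $\mathfrak p$ of $I$. It is of *linear type* if the natural map from $\operatorname{Sym}(I)$ to the Rees algebra $\mathcal R(I)=\bigoplus I^jt^j$ is an isomorphism.

The main theorem of [JKS] (Theorem 4.7, with Corollary 4.11 for linear type) is the following.

**Theorem A.** *If $J_G$ is an almost complete intersection, then $J_G$ is of linear type, and $\mathcal R(J_G)$ and $\operatorname{gr}_{J_G}(S)$ are Cohen–Macaulay.*

### Previous proofs

The proof in [JKS] starts from a criterion of Herrmann, Ribbe and Zarzuela [HRZ] (see also [Br]). It reduces Cohen–Macaulayness to the inequality $\operatorname{depth}S/J_G\ge\dim S/J_G-1$. The graphs are then classified, and the inequality is checked family by family. This uses depth theorems for block graphs [EHH], cycles [Z] and glued graphs [RR], the Conca–Varbaro theorem [CV], and a computation with two families of initial ideals. Linear type is deduced separately from Huneke's theorem on $d$-sequences [H1], with $k$ assumed infinite for one family.

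There are other routes to the depth inequality. Sarkar [S] proved $\operatorname{depth}S/J_G\ge n$ for unicyclic graphs, using Ohtani's exact sequence and [EHH]. One can also compare projective dimension with cohomological dimension, using the squarefree initial ideal of $J_G$ and the theory of cohomologically full rings [CV, DDM]; compare [K]. Both routes still need a criterion such as [HRZ] to reach the Rees algebra.

### What is new

The main contribution is the proof of Theorem A in Section 2. It has two steps.

1. We prove $\operatorname{pd}S/J_G\le |E(G)|$ for *every* graph. Once edges are replaced by cliques, this is a direct induction with Ohtani's sequence. The same induction shows that $J_G$ is radical.
2. We embed $\operatorname{Sym}(I)$ in the cokernel of a matrix with two rows. This gives linear type and Cohen–Macaulayness together, and replaces both [HRZ] and the theory of $d$-sequences.

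Sections 3 and 4 recover the accompanying theorems of [JKS]: the syzygies and second Betti numbers for trees and unicyclic graphs, the classification, the $d$-sequences, and the Rees equations. They are not needed for Theorem A. We find syzygy generators for all graphs at once. We also give an explicit $d$-sequence for a triangle with three paths attached, where [JKS] proves only existence, and only over infinite fields.

### Tools

Besides basic dimension theory and the behaviour of projective dimension in short exact sequences, we use three textbook facts; see [E, Chapter 19 and Theorem A2.10] and [BV].

**(F1) Generic minors.** Let $C_1,\dots,C_r\subseteq[n]$ be disjoint and nonempty. The ideal $P$ generated by all $f_{ab}$ with $a,b$ in a common $C_i$ is prime, and
$$\operatorname{ht}P=\operatorname{pd}S/P=\sum_i(|C_i|-1).$$
Indeed, $S/P$ is a tensor product of Segre rings and a polynomial ring, and it is resolved by a tensor product of Eagon–Northcott complexes.

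**(F2) Buchsbaum–Rim.** If the $2$-minors of a $2\times(h+1)$ matrix over a polynomial ring generate an ideal of height at least $h$, then the cokernel of the matrix has projective dimension at most $h$.

**(F3) Auslander–Buchsbaum.** Over a polynomial ring $A$, every associated prime of a finitely generated module $M$ has height at most $\operatorname{pd}M$. If $\operatorname{pd}A/\mathfrak a\le\operatorname{ht}\mathfrak a$, then $A/\mathfrak a$ is Cohen–Macaulay.

## 2. Proof of Theorem A

Put $\mathfrak m_v=(x_v,y_v)$. Let $G-v$ be obtained from $G$ by deleting all edges at $v$, and let $G_v$ be obtained by joining every two neighbours of $v$. We use the identity
$$z_af_{bc}+z_bf_{ca}+z_cf_{ab}=0\qquad(z=x\text{ or }z=y).\tag{1}$$

**Lemma 1** (Ohtani [O, Lemma 4.8]). *We have $J_{G_v}\cap\mathfrak m_v\subseteq J_G$. Hence $J_G=J_{G_v}\cap(J_G+\mathfrak m_v)$.*

*Proof.* Grade $S$ by the degree in $x_v,y_v$. The new generators $f_{ab}$ of $J_{G_v}$ have degree $0$. So in a homogeneous element of $J_{G_v}$ of positive degree, their coefficients may be taken in $\mathfrak m_v$. But $\mathfrak m_vf_{ab}\subseteq(f_{va},f_{vb})\subseteq J_G$ by (1). The second claim follows because $J_G\subseteq J_{G_v}$. ∎

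**Proposition 2.** *Suppose the edges of $G$ are exactly those of the complete graphs on nonempty sets $C_1,\dots,C_r$. Then $J_G$ is radical and*
$$\operatorname{pd}S/J_G\le w:=\sum_i(|C_i|-1).$$
*In particular, taking the $C_i$ to be the edges, $\operatorname{pd}S/J_G\le|E(G)|$.*

*Proof.* Call $w$ the weight of the cover, and induct on $\sum|C_i|$. We may discard singletons. If the $C_i$ are disjoint, apply (F1). Otherwise some vertex $v$ lies in at least two of them. We form three covers, each with smaller $\sum|C_i|$:

- Merging the sets that contain $v$ gives a cover of $G_v$ of weight at most $w$.
- Deleting $v$ from the original cover gives a cover of $G-v$ of weight at most $w-2$.
- Deleting $v$ from the merged cover gives a cover of $G_v-v$ of weight at most $w-1$.

Lemma 1 and induction show that $J_G=J_{G_v}\cap(J_{G-v}+\mathfrak m_v)$ is radical. This decomposition also gives the exact sequence
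$$0\to \frac S{J_G}\to \frac S{J_{G_v}}\oplus\frac S{J_{G-v}+\mathfrak m_v}\to\frac S{J_{G_v-v}+\mathfrak m_v}\to0 .$$
Killing the two unused variables $x_v,y_v$ raises projective dimension by $2$. So the middle term has projective dimension at most $w$, and the right term at most $w+1$. Hence $\operatorname{pd}S/J_G\le w$. ∎

The next statement is known [HRZ, H1]. We prove it directly. The matrix in the proof is familiar, and its Eagon–Northcott complex is used, for example, in [Bi]. Here we use its cokernel.

**Proposition 3.** *Let $I=(f_0,\dots,f_h)\subset S$ be a homogeneous almost complete intersection of height $h$, with $\operatorname{pd}S/I\le h+1$. Then $I$ is of linear type, and $\mathcal R(I)$ and $\operatorname{gr}_I(S)$ are Cohen–Macaulay.*

*Proof.* Let $A=S[T_0,\dots,T_h]$. Since $A$ is free over $S$, we have $\operatorname{Sym}(I)=A/\mathcal L$, where
$$\mathcal L=\Big\{\sum a_iT_i:\ a_i\in A,\ \sum a_if_i=0\Big\}.$$
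Let $M$ be the cokernel of
$$\Phi=\begin{pmatrix}T_0&\cdots&T_h\\ f_0&\cdots&f_h\end{pmatrix}:A^{h+1}\to A^2 .$$
Projection to the second coordinate maps $M$ onto $A/IA$. The kernel is generated by the class of $(1,0)$, whose annihilator is exactly $\mathcal L$. So we have an exact sequence
$$0\to\operatorname{Sym}(I)\to M\to A/IA\to0.\tag{2}$$

Every prime $Q$ containing the $2$-minors of $\Phi$ has height at least $h$. This is clear if $I\subseteq Q$. If instead $f_j\notin Q$, then $QA_{f_j}$ contains the $h$ elements $T_i-(f_i/f_j)T_j$, $i\ne j$, which are independent variables over $S_{f_j}$. Thus $\operatorname{pd}_AM\le h$ by (F2). Since $\operatorname{pd}_AA/IA\le h+1$, sequence (2) gives
$$\operatorname{pd}_A\operatorname{Sym}(I)\le h.\tag{3}$$

*Linear type.* Suppose an associated prime $Q$ of $A/\mathcal L$ contains $I$. By (3) and (F3), $\operatorname{ht}Q\le h$. Hence $Q=\mathfrak pA$ for a minimal prime $\mathfrak p$ of $I$ of height $h$. As $I_{\mathfrak p}$ needs only $h$ generators, some syzygy of $f_0,\dots,f_h$ has a coefficient outside $\mathfrak p$. Then $\mathcal L\not\subseteq Q$, a contradiction.

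By prime avoidance, some $g\in I$ is therefore a nonzerodivisor on $\operatorname{Sym}(I)$. The surjection $\operatorname{Sym}(I)\to\mathcal R:=\mathcal R(I)$ becomes an isomorphism after inverting $g$, so it is an isomorphism.

*Cohen–Macaulayness.* We have $\dim\mathcal R=\dim S+1=\dim A-h$. So $\mathcal R$ is Cohen–Macaulay by (3) and (F3).

We pass to $\operatorname{gr}_I(S)=\mathcal R/I\mathcal R$ as in [H2]. The module $\mathcal R/\mathcal R_+=S$ has projective dimension $h+1$ over $A$, so $\operatorname{pd}_A\mathcal R_+\le h$. Multiplication by $t$ identifies $I\mathcal R$ with $\mathcal R_+$, so $\operatorname{pd}_A\mathcal R/I\mathcal R\le h+1$. Being a proper quotient of the domain $\mathcal R$, this ring has codimension at least $h+1$ in $A$. It is Cohen–Macaulay by (F3). ∎

**Proof of Theorem A.** Proposition 2 gives $\operatorname{pd}S/J_G\le|E(G)|=\operatorname{ht}J_G+1$. Apply Proposition 3. ∎

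## 3. Syzygies

Give $S$ the $\mathbb Z^n$-grading in which $x_v$ and $y_v$ have degree equal to the $v$th unit vector. The *support* of a nonzero multihomogeneous element is the set of vertices at which its degree is positive.

For $W\subseteq[n]$, let $P_W(G)$ be generated by the $f_{ab}$ with $a,b$ in the same component of the induced graph $G[W]$. It is prime by (F1). For multihomogeneous $g$ with support $W$,
$$g\in J_G\iff g\in P_W(G).\tag{4}$$
Indeed, by degree, only edges inside $W$ can contribute to an expression for $g$, so we may delete all other edges. For $v\in W$ we have $g\in\mathfrak m_v$, so by Lemma 1 we may replace $G$ by $G_v$. Repeating this makes every component complete, which proves (4).

This gives a quick proof of the inclusion we need from the colon formula of Mohammadi and Sharifan [MS, Theorem 3.7].

**Lemma 4.** *Let $u,v$ be distinct nonadjacent vertices of $G$, and let $H=G_u\cup G_v$. Then*
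$$J_G:f_{uv}\ \subseteq\ J_H+\sum_{\pi}\ \prod_{w\text{ interior to }\pi}\mathfrak m_w,$$
*where $\pi$ runs over the paths from $u$ to $v$ in $G$.*

*Proof.* Let $gf_{uv}\in J_G$, where $g$ is multihomogeneous with support $W$. Put $U=W\cup\{u,v\}$. If $G[U]$ contains a path $\pi$ from $u$ to $v$, then $g$ lies in the product belonging to $\pi$.

Otherwise $f_{uv}\notin P_U(G)$. By (4) and primality, $g\in P_U(G)$. By degree, $g$ is then a combination of elements $f_{ab}$ with $a,b\in W$ joined by a path in $G[U]$. In $H$, such a path can skip $u$ or $v$ whenever it is an interior vertex. So $g\in P_W(H)$, and $g\in J_H$ by (4). ∎

Take the free $S$-module with one basis element $e_{ab}=-e_{ba}$ of degree $\deg f_{ab}$ for each edge. Let $Z_G$ be the kernel of $e_{ab}\mapsto f_{ab}$. It contains three kinds of relations.

**Koszul relations.** For each pair of distinct edges $ab,cd$, take $f_{ab}e_{cd}-f_{cd}e_{ab}$.

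**Claw relations.** For each set of three edges $ab,ac,ad$ at a vertex, take the Plücker relation
$$f_{cd}e_{ab}+f_{db}e_{ac}+f_{bc}e_{ad}.$$

**Cycle relations.** Fix any total order on $E(G)$. For each cycle, call its vertices $1,\dots,m$ in cyclic order, so that $\{m,1\}$ is its largest edge, and read $m+1$ as $1$. For $1\le i\le m-1$, put
$$X_i=x_1\cdots x_{i+1}\,y_{i+2}\cdots y_m,\qquad Y_i=y_1\,x_2\cdots x_i\,y_{i+1}\cdots y_m,$$
$$\gamma_i=\sum_{j=1}^{i}\frac{X_i}{x_jx_{j+1}}\,e_{j,j+1}+\sum_{j=i+1}^{m}\frac{Y_i}{y_jy_{j+1}}\,e_{j,j+1}.$$
We have $f_{ab}/(x_ax_b)=y_b/x_b-y_a/x_a$ and $f_{ab}/(y_ay_b)=x_a/y_a-x_b/y_b$. So the images of the two sums telescope, to $x_2\cdots x_i\,y_{i+2}\cdots y_m\,f_{1,i+1}$ and its negative. Hence $\gamma_i\in Z_G$. These are the recursively defined cycle relations of [JKS], written in closed form.

**Theorem B.** *For every graph $G$, these relations generate $Z_G$.*

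*If $G$ has at most one cycle, they generate minimally, with one adjustment: when the cycle is a triangle, omit the three Koszul relations between its edges and the relations of non-induced claws.*

*Proof. Generation.* Induct on $|E(G)|$. Let $uv$ be the largest edge, and let $G'$ be $G$ without it. The coefficient of $e_{uv}$ in any syzygy lies in $J_{G'}:f_{uv}$. Up to sign, the coefficients of $e_{uv}$ in our relations include:

- the generators of $J_{G'}$, from the Koszul relations;
- the $f_{ab}$ with $a,b$ both adjacent in $G'$ to $u$, or both to $v$, from the claw relations;
- the monomials $x_2\cdots x_i\,y_{i+1}\cdots y_{m-1}$, $1\le i\le m-1$, for each path $1,\dots,m$ between $u$ and $v$ in $G'$, from the cycle relations.

Along such a path, $x_jy_{j+1}\equiv y_jx_{j+1}$ modulo $J_{G'}$. So these monomials generate $\mathfrak m_2\cdots\mathfrak m_{m-1}$ modulo $J_{G'}$. By Lemma 4, we can subtract a combination of our relations from any syzygy to remove its $e_{uv}$ term. What remains lies in $Z_{G'}$, and induction applies.

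*The omitted relations.* Suppose the only cycle is the triangle $1,2,3$. For any vertex $d$,
$$y_d\gamma_2-x_d\gamma_1=f_{3d}e_{12}+f_{1d}e_{23}+f_{2d}e_{31}.$$
For $d=1,2,3$ this gives the three omitted Koszul relations. A non-induced claw has, up to symmetry, the edges $12,13,1d$. Its relation is the displayed element plus the retained Koszul relation $f_{23}e_{1d}-f_{1d}e_{23}$.

*Minimality.* The Koszul and claw relations have total degree $4$, and the $\gamma_i$ have total degree $m$. Substitute $x_v\mapsto s$ and $y_v\mapsto1$ for all $v$, where $s$ is a new variable. This kills the Koszul and claw relations and sends $\gamma_i$ to $s^{i-1}\sum_je_{j,j+1}$. So the $\gamma_i$ are $k$-linearly independent modulo the submodule generated by the other relations, and none is redundant.

If a retained Koszul or claw relation were redundant, a nontrivial $k$-linear combination of these relations would lie in $\sum S\gamma_i$. If there is no cycle, this combination is zero. It is also zero if $m>4$, by degree, and if $m=4$, by the previous paragraph. If $m=3$, it becomes zero on setting $e_{12}=e_{23}=e_{31}=0$, which kills no retained Koszul or claw relation.

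Now compare multidegrees. Two adjacent edges are determined by the multidegree of their relation. Two disjoint edges, or an induced claw, give a squarefree multidegree on four vertices, and an induced claw contains no two disjoint edges. So the multidegrees are all distinct, except for the two pairs of opposite edges of a $4$-cycle. Those two relations involve disjoint sets of basis elements. Hence no such nontrivial combination exists. ∎

Counting gives the Betti numbers found in [JKS]. Put $N=\binom{|E(G)|}2+\sum_v\binom{\deg v}3$. The second Betti numbers of $S/J_G$ are as follows, and all others vanish.

| $G$ | second Betti numbers |
|---|---|
| no cycle | $\beta_{2,4}=N$ |
| one cycle, the triangle $abc$ | $\beta_{2,3}=2$, $\ \beta_{2,4}=N+3-\deg a-\deg b-\deg c$ |
| one cycle, of length $4$ | $\beta_{2,4}=N+3$ |
| one cycle, of length $m>4$ | $\beta_{2,4}=N$, $\ \beta_{2,m}=m-1$ |

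In the second row we omitted three Koszul relations, and $\deg v-2$ claws at each vertex $v$ of the triangle.

## 4. Classification, $d$-sequences and Rees equations

A *linear forest* is a disjoint union of paths, where a single vertex counts as a path. A *long net* is a triangle with a path of positive length attached, by one end, at each vertex. Recall that $d_1,\dots,d_q$ is a *$d$-sequence* if
$$(d_1,\dots,d_i):d_{i+1}d_j=(d_1,\dots,d_i):d_j\qquad\text{for all }0\le i<j\le q.$$

**Theorem C.** *The ideal $J_G$ is an almost complete intersection if and only if exactly one component of $G$ is not a path, and that component is*

1. *two disjoint paths joined by an edge, or*
2. *a path with one edge added between two of its vertices, or*
3. *a long net.*

*In that case $J_G$ is generated by a $d$-sequence of quadrics. The defining ideal of $\mathcal R(J_G)$ is minimally generated by the minimal relations of Theorem B, with each $e_{ab}$ replaced by the variable $T_{ab}=-T_{ba}$ that maps to $f_{ab}t$.*

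*Proof.* Put $\delta(G)=|E(G)|-\operatorname{ht}J_G$. This number is nonnegative and additive over components. Since $J_G$ is radical, at each minimal prime it localizes to the maximal ideal of a regular local ring. So $J_G$ is an almost complete intersection exactly when $\delta(G)=1$. We use three properties of $\delta$.

- **(a)** $\delta(G)\ge\delta(G-v)+\deg v-2$, because $J_G\subseteq J_{G-v}+\mathfrak m_v$.
- **(b)** $\delta(G)\ge|E(G)|-n+1$, because $J_G\subseteq J_{K_n}$.
- **(c)** Joining an isolated vertex $u$ to a vertex $v$ whose neighbours form a clique does not change $\delta$. Indeed, $f_{uv}$ is a nonzerodivisor modulo $J_G$ by Lemma 4.

By (c), paths have $\delta=0$. Also by (c), long nets have the same $\delta$ as a triangle, namely $1$. By (a) and (b), a component with a vertex of degree at least $3$ or with a cycle has $\delta\ge1$. So $\delta=0$ exactly for linear forests.

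*Classification.* By additivity we may assume that $G$ is connected and not a path. Adding an edge raises $\delta$ by at most $1$, so graphs of types 1 and 2 have $\delta=1$, as do long nets.

Conversely, let $\delta(G)=1$. By (b), $G$ has at most one cycle. By (a), all degrees are at most $3$, and $G-v$ is a linear forest whenever $\deg v=3$. So the vertices of degree $3$ are pairwise adjacent, and they lie on the cycle if there is one.

If there are at least three such vertices, there are exactly three, and $G$ is a long net. Otherwise some edge contains them all, and it can be chosen on the cycle if there is one. Deleting this edge leaves two paths or one path, so $G$ has type 1 or 2.

*The $d$-sequence.* Let $h=\operatorname{ht}J_G$. It suffices to write $J_G=K+(f)$, where $K$ is generated by a regular sequence of $h$ quadrics, $f$ is a quadric, and $K:f^2=K:f$. The regular sequence followed by $f$ is then a $d$-sequence.

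In types 1 and 2, let $f$ be the binomial of the added edge, and let $K$ be the ideal of the remaining linear forest. Then $K$ is a radical complete intersection, as required.

In type 3, let $a,b,c$ be the triangle, and let $F$ consist of the other $h-2$ edges of $G$. Put $\ell_x=x_a+x_b+x_c$ and $\ell_y=y_a+y_b+y_c$, and set
$$f=f_{ab},\qquad K=J_F+(f_{ab}+f_{ac},\ f_{ba}+f_{bc}),\qquad L=J_F+(\ell_x,\ell_y).$$
Modulo $K$ we have $f_{ab}\equiv f_{bc}\equiv f_{ca}$. So $J_G=K+(f)$, and (1) gives $LJ_G\subseteq K$. The last two generators of $K$ equal $x_v\ell_y-y_v\ell_x$ for $v=a,b$, so $K\subseteq L$.

We claim that $\operatorname{ht}(L+(f))\ge h+1$. A prime of height at most $h$ containing $L+(f)$ would be a minimal prime of $J_G$, and hence $\mathbb Z^n$-graded. Since it contains $\ell_x$ and $\ell_y$, it would contain $\mathfrak m_a+\mathfrak m_b+\mathfrak m_c$. It would also contain the ideal of the linear forest formed by the $h-5$ edges that avoid $a,b,c$. Its height would then be at least $6+(h-5)>h$, a contradiction.

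So the $h$ listed generators of $L$, followed by $f$, form a regular sequence. In particular $\operatorname{ht}L=h$. Now $LJ_G\subseteq K$ gives $\operatorname{ht}K\ge h$, so the $h$ generators of $K$ form a regular sequence. Finally,
$$K:f^2\subseteq L:f^2=L\subseteq K:f,$$
and the reverse inclusion $K:f\subseteq K:f^2$ is trivial.

*The Rees equations.* By Theorem A, the defining ideal is generated by its elements of degree one in the $T_{ab}$. These form an $S$-module identified with $Z_G$ by $e_{ab}\mapsto T_{ab}$. Since $G$ has at most one cycle, Theorem B gives its minimal generators. ∎

For the earlier classification in the case where $S/J_G$ is Cohen–Macaulay, see [R]. The graphs whose edge binomials themselves form a $d$-sequence are classified in [AS].
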